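\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\BPos}{\mathbf{BPos}}
\newcommand{\OMP}{\mathbf{OMP}}
\newcommand{\EA}{\mathbf{EA}}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Algebras for the Kalmbach monad]{A short proof that effect algebras
are the algebras for the Kalmbach monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jen\v ca showed that the Eilenberg-Moore category of the Kalmbach monad on
bounded posets is isomorphic to the category of effect algebras. We give a short
proof, which needs neither a monadicity theorem nor a formula for the
multiplication of the monad.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note goes back to a result of Kalmbach \cite{Kal}.

\begin{theorem}
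For each bounded lattice $L$, there is an orthomodular lattice $K(L)$ with a
sublattice isomorphic to $L$.
\end{theorem}

Applied to an arbitrary bounded poset $P$, her construction yields an
orthomodular poset $K(P)$ (Mayet and Navara \cite{MN}), which is free on $P$
(Harding \cite{Har}). The monad of this adjunction is the {\em Kalmbach monad}.
Jen\v ca \cite{Jen15} discovered that its algebras are precisely the effect
algebras.

The proof in \cite{Jen15} calculates with formulas for the monad. It takes three
inductions and a case-by-case verification of the axioms of a D-poset. Jen\v ca
\cite{Jen20} later gave a simpler argument for the monadicity of pseudo effect
algebras, based on the adjoint functor theorem and Beck's theorem, and van de
Wetering \cite{Wet} applied that method to $\omega$-complete effect algebras.
These later arguments leave the left adjoint undescribed, so the method does not
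by itself identify the monad with the Kalmbach monad.

Here we prove the whole theorem of \cite{Jen15} from two observations. First,
$K(P)$ is the free {\em effect algebra} on $P$. For a finite chain this is
immediate, and uniqueness makes the solutions for different chains fit together.
Second, the associative law of an algebra says that its structure map preserves
differences, so the axioms of a D-poset pass from $K(A)$ to $A$ all at once.
This removes the inductions and the case distinctions, and we never need to
compute the functor on a morphism, or the multiplication.

Several ingredients are borrowed. That $K(P)$ is the free effect algebra is known
as a consequence of Jen\v ca's theorem (see \cite[Section 3]{Wet}); we prove it
directly and reverse the implication. The picture of $K(P)$ as a union of Boolean
algebras indexed by chains is classical \cite{Kal,Har,Svo}, and finite Boolean
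algebras are used to study effect algebras in \cite{SU,Jen18}. The use of D-posets
and the difference attached to an algebra come from \cite{Jen15}. Transporting
operations along a split epimorphism is the standard idea behind applications of
Beck's theorem \cite[Sections VI.7--8]{Mac}, including the one in \cite{Jen20}.

\section{Preliminaries}

Our reference for categories is \cite{Mac}. The elementary facts about effect
algebras, D-posets and orthomodular posets recalled below can be found in
\cite{FB} and \cite[Chapter 1]{DP}. One-element structures are allowed.

\subsection{Bounded posets}

The objects of $\BPos$ are the posets with a least element $0$ and a greatest
element $1$. Its morphisms are the isotone maps that preserve $0$ and $1$.

\subsection{Effect algebras}

Let $A$ be a set with elements $0,1$ and a partial binary operation $\oplus$, and
let $a\perp b$ mean that $a\oplus b$ is defined. Then $A$ is an {\em effect
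algebra} \cite{FB} when
\begin{enumerate}
\item[(E1)] $a\oplus b=b\oplus a$ whenever either side is defined;
\item[(E2)] $(a\oplus b)\oplus c=a\oplus(b\oplus c)$ whenever either side is
defined;
\item[(E3)] for each $a$, the equation $a\oplus x=1$ has exactly one solution;
\item[(E4)] $a\perp 1$ only for $a=0$.
\end{enumerate}
The morphisms of the category $\EA$ are the maps $g$ such that $g(1)=1$ and,
whenever $a\perp b$, the sum $g(a)\oplus g(b)$ is defined and equals
$g(a\oplus b)$.

The element $0$ is neutral, and an equation $a\oplus x=b$ has at most one
solution. If it has one, we write $a\leq b$ and call the solution $b\ominus a$.
With this order, $A$ is a bounded poset.

Let $B_r$ be the power set of $\{1,\dots,r\}$, an effect algebra under disjoint
union. By (E1) and (E2), a finite sum that is defined can be reordered and
regrouped freely, and all its subsums are defined. Hence the $\EA$-morphisms
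$B_r\to A$ are exactly the maps
\begin{equation}\label{eq:boolean}
S\mapsto\bigoplus_{k\in S}a_k,\qquad\text{where }a_1\oplus\dots\oplus a_r=1.
\end{equation}

\subsection{D-posets}\label{sub:dposets}

A bounded poset with a partial operation $\ominus$ is a {\em D-poset} \cite{KC}
when
\begin{enumerate}
\item[(D1)] the domain of $\ominus$ consists of the pairs $(b,a)$ with $a\leq b$;
\item[(D2)] $b\ominus a\leq b$ and $b\ominus(b\ominus a)=a$, for all $a\leq b$;
\item[(D3)] $c\ominus b\leq c\ominus a$ and
$(c\ominus a)\ominus(c\ominus b)=b\ominus a$, for all $a\leq b\leq c$.
\end{enumerate}
We use the standard equivalence of this notion with the previous one. The order
and the difference of an effect algebra make it a D-poset, and each D-poset
arises in this way from exactly one effect algebra. A map between effect algebras
is an $\EA$-morphism if and only if it is a $\BPos$-morphism that preserves
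$\ominus$.

\subsection{Orthomodular posets}

Consider a bounded poset with an order-reversing involution $x\mapsto x'$. It is
an {\em orthomodular poset} when $x\wedge x'=0$ for all $x$, the join $x\vee y$
exists for all $x\leq y'$, and $y=x\vee(x\vee y')'$ for all $x\leq y$. Putting
$x\oplus y=x\vee y$ for $x\leq y'$ turns it into an effect algebra with the same
order. In this way the category $\OMP$ of orthomodular posets is a full
subcategory of $\EA$.

\subsection{Kalmbach construction}

We list the elements of a finite chain in increasing order, as in
$[x_1<\dots<x_m]$, and we write $[x,y]=\{z:x\leq z\leq y\}$.

\begin{definition}[\cite{Kal,MN}]
For a bounded poset $P$, the set $K(P)$ consists of the finite chains of even
cardinality in $P$. The {\em intervals of} $C=[x_1<\dots<x_{2n}]$ are the
pairwise disjoint sets $[x_1,x_2],\dots,[x_{2n-1},x_{2n}]$. We put $C\leq D$ when
each interval of $C$ is contained in an interval of $D$. With $\Delta$ denoting
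symmetric difference, we also put
\[
C'=C\mathbin{\Delta}\{0\}\mathbin{\Delta}\{1\},\qquad
\eta_P(a)=\{0\}\mathbin{\Delta}\{a\}\quad(a\in P).
\]
\end{definition}

The only result about $K$ that we quote is the one needed to define the monad.

\begin{theorem}[\cite{MN,Har}]\label{thm:adjunction}
Each $K(P)$ is an orthomodular poset, with bounds $\emptyset$ and $\eta_P(1)$.
Moreover, $K$ extends to a left adjoint of the forgetful functor $\OMP\to\BPos$,
and $\eta$ is the unit of the adjunction.
\end{theorem}

\section{Kalmbach monad}

Let $(T,\eta,\mu)$ be the monad on $\BPos$ induced by
Theorem~\ref{thm:adjunction}. Thus $T(P)$ is the bounded poset underlying $K(P)$.
For a $\BPos$-morphism $h\colon P\to Q$, the maps
\[
T(h)\colon K(P)\to K(Q)\qquad\text{and}\qquad\mu_P\colon K(T(P))\to K(P)
\]
are $\EA$-morphisms, since the first is $K(h)$ and the second is a component of
the counit. As for any monad,
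\begin{equation}\label{eq:monad}
T(h)\circ\eta_P=\eta_Q\circ h,\qquad\mu_P\circ\eta_{T(P)}=\id_{T(P)}.
\end{equation}
We need nothing else about $T(h)$ and $\mu_P$.

An object of the Eilenberg-Moore category $\BPos^T$, or an {\em algebra}, is a
bounded poset $A$ with a $\BPos$-morphism $\alpha\colon T(A)\to A$ such that
\[
\alpha\circ\eta_A=\id_A,\qquad\alpha\circ\mu_A=\alpha\circ T(\alpha).
\]
A morphism of algebras $(A,\alpha)\to(B,\beta)$ is a $\BPos$-morphism
$h\colon A\to B$ with $h\circ\alpha=\beta\circ T(h)$.

Call a finite chain $Z\subseteq P$ that contains $0$ and $1$ a {\em subdivision}
of $P$. Then $K(Z)$ is a subset of $K(P)$. By definition, it inherits its order,
its bounds and the operation $'$ from $K(P)$, and $\eta_Z$ is the restriction of
$\eta_P$.

\begin{lemma}\label{lem:chains}
Let $Z=[z_0<\dots<z_r]$ be a subdivision of a bounded poset $P$.
\begin{enumerate}
\item[(a)] There is an $\EA$-isomorphism $s\colon K(Z)\to B_r$ that takes
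$\eta_Z(z_k)$ to $\{1,\dots,k\}$, for $0\leq k\leq r$.
\item[(b)] The inclusion $K(Z)\to K(P)$ is an $\EA$-morphism.
\item[(c)] If $C\perp D$ in $K(P)$, then $C\cup D\cup\{0,1\}$ is a subdivision
of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By a {\em run} we mean a nonempty set of consecutive integers. Replace each
interval $[z_p,z_q]$ of $C\in K(Z)$ by the run $\{p+1,\dots,q\}$, and let $s(C)$
be the union of these runs. They are the maximal runs of $s(C)$, because distinct
intervals of $C$ share no endpoint. Every subset of $\{1,\dots,r\}$ splits
uniquely into maximal runs, so $s$ is a bijection. A run lies in a set if and only
if it lies in a maximal run of that set, so $s$ is an order isomorphism. It
preserves $'$ as well, since $C'$ is a lattice complement of $C$ and complements
in $B_r$ are unique. Hence it is an $\EA$-isomorphism, and it has the stated
values.

(b) Let $E=C\oplus D$ in $K(Z)$. We must show that $E\leq F$ for every upper bound
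$F$ of $C,D$ in $K(P)$. For each $k\in s(E)=s(C)\cup s(D)$, some interval of $F$
contains $z_{k-1}$ and $z_k$. If both $k$ and $k+1$ belong to $s(E)$, the two
corresponding intervals of $F$ share $z_k$ and therefore coincide. So each
interval of $E$ lies in a single interval of $F$.

(c) Since $C\leq D'$, each element of $C$ lies between two consecutive elements of
the chain $D'$. It is thus comparable with every element of $D'\cup\{0,1\}$, and
this set contains $D$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $f\colon P\to A$ be a $\BPos$-morphism into an effect algebra. There is
exactly one $\EA$-morphism $g\colon K(P)\to A$ with $g\circ\eta_P=f$.
\end{lemma}

\begin{proof}
Let $Z=[z_0<\dots<z_r]$ be a subdivision of $P$. By Lemma~\ref{lem:chains}(a) and
\eqref{eq:boolean}, an $\EA$-morphism $g_Z\colon K(Z)\to A$ with
$g_Z\circ\eta_Z=f|_Z$ amounts to a solution of the system
\[
a_1\oplus\dots\oplus a_k=f(z_k)\qquad(0\leq k\leq r).
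\]
This system has exactly one solution, namely $a_k=f(z_k)\ominus f(z_{k-1})$. So
$g_Z$ exists and is unique.

If $Y$ is another subdivision, then so is $Y\cap Z$. By Lemma~\ref{lem:chains}(b)
and uniqueness, both $g_Y$ and $g_Z$ restrict to $g_{Y\cap Z}$ on
$K(Y)\cap K(Z)=K(Y\cap Z)$. The sets $K(Z)$ cover $K(P)$, so the maps $g_Z$ combine
into a map $g\colon K(P)\to A$. It satisfies $g\circ\eta_P=f$, and in particular
it preserves $1$. By Lemma~\ref{lem:chains}(c) and (b), each sum $C\oplus D$ in
$K(P)$ is a sum in some $K(Z)$, so $g$ preserves it.

Finally, any $\EA$-morphism with the required property restricts to $g_Z$ on each
$K(Z)$, again by Lemma~\ref{lem:chains}(b) and uniqueness. Hence it equals $g$.
\end{proof}

\begin{theorem}[Jen\v ca \cite{Jen15}]
There is an isomorphism of categories $G\colon\EA\to\BPos^T$, and it leaves the
underlying bounded posets and maps unchanged.
\end{theorem}

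\begin{proof}
For an effect algebra $A$, Lemma~\ref{lem:free} provides a unique $\EA$-morphism
$m_A\colon K(A)\to A$ with $m_A\circ\eta_A=\id_A$. The maps $m_A\circ\mu_A$ and
$m_A\circ T(m_A)$ are $\EA$-morphisms $K(T(A))\to A$. By \eqref{eq:monad}, both
give $m_A$ when composed with $\eta_{T(A)}$, so they are equal by
Lemma~\ref{lem:free}. Thus $G(A)=(A,m_A)$ is an algebra. Since $m_A$ preserves
differences,
\begin{equation}\label{eq:difference}
b\ominus a=m_A\bigl(\eta_A(b)\ominus\eta_A(a)\bigr)\qquad(a\leq b).
\end{equation}
So $G(A)$ determines the D-poset $A$, and $G$ is injective on objects.

Next, let $h\colon A\to B$ be a $\BPos$-morphism between effect algebras. If $h$
is an $\EA$-morphism, then so are $h\circ m_A$ and $m_B\circ T(h)$. Both give $h$
when composed with $\eta_A$, so $h\circ m_A=m_B\circ T(h)$ by
Lemma~\ref{lem:free}. Conversely, if this equality holds, then
\eqref{eq:difference} and \eqref{eq:monad} give, for $a\leq b$,
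\[
h(b\ominus a)=m_B\bigl(T(h)(\eta_A(b)\ominus\eta_A(a))\bigr)
=m_B\bigl(\eta_B(h(b))\ominus\eta_B(h(a))\bigr)=h(b)\ominus h(a),
\]
so $h$ is an $\EA$-morphism. Therefore $G(h)=h$ makes $G$ a full and faithful
functor.

It remains to show that $G$ is surjective on objects. Given an algebra
$(A,\alpha)$, we take \eqref{eq:difference} as a definition:
\[
b\ominus a:=\alpha\bigl(\eta_A(b)\ominus\eta_A(a)\bigr)\qquad(a\leq b).
\]
For $C\leq D$ in $K(A)$, let $X=\eta_{T(A)}(D)\ominus\eta_{T(A)}(C)$ in $K(T(A))$.
As $\mu_A$ and $T(\alpha)$ preserve differences, \eqref{eq:monad} yields
\[
\mu_A(X)=D\ominus C,\qquad
T(\alpha)(X)=\eta_A(\alpha(D))\ominus\eta_A(\alpha(C)).
\]
The law $\alpha\circ\mu_A=\alpha\circ T(\alpha)$, evaluated at $X$, thus reads
\begin{equation}\label{eq:key}
\alpha(D\ominus C)=\alpha(D)\ominus\alpha(C).
\end{equation}
Now let $a\leq b\leq c$ in $A$, and let $x\leq y\leq z$ be their images under
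$\eta_A$. In the D-poset $K(A)$ we have
\[
y\ominus x\leq y,\quad y\ominus(y\ominus x)=x,\quad
z\ominus y\leq z\ominus x,\quad(z\ominus x)\ominus(z\ominus y)=y\ominus x.
\]
The map $\alpha$ is isotone, satisfies \eqref{eq:key} and takes $x,y,z$ to
$a,b,c$. Applying it to these relations gives (D2) and (D3) in $A$, while (D1)
holds by definition. By Section~\ref{sub:dposets}, $A$ is an effect algebra with
its given order, and \eqref{eq:key} shows that $\alpha$ is an $\EA$-morphism.
Since $\alpha\circ\eta_A=\id_A$, we have $\alpha=m_A$, that is, $(A,\alpha)=G(A)$.

Being full, faithful and bijective on objects, $G$ is an isomorphism.
\end{proof}

The functor $G$ is the one constructed in \cite{Jen15}. Indeed, by
Lemma~\ref{lem:chains}(a) and (b), a chain $[x_1<\dots<x_{2n}]\in K(A)$ is the sum
of the elements $\eta_A(x_{2i})\ominus\eta_A(x_{2i-1})$, so $m_A$ takes it to
$(x_2\ominus x_1)\oplus\dots\oplus(x_{2n}\ominus x_{2n-1})$.

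\end{document}
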